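\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Leonard Trios and Special Functions: a Classification in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Leonard theorem is proved for symmetric rational functions of $n\ge2$ variables. We consider infinite families with prescribed simple poles that solve nearest-neighbour generalized eigenvalue problems in both the variables and the degree. Their grids always lie on biquadratic curves. When the grids are generic, there are exactly two families. The first consists of the $BC_n$ elliptic biorthogonal functions of Rains, with their trigonometric and rational versions. The second is new and has $n+6$ parameters, against eight for the first.
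\end{abstract}

\maketitle

\section{Introduction}

Leonard's theorem \cite{Leonard,BI} explains why the Askey scheme ends where it does: orthogonal polynomials whose duals are again orthogonal are $q$-Racah or Askey--Wilson polynomials, or limits of these. Its algebraic form is the classification of Leonard pairs \cite{Terwilliger}. Above the polynomials lie the biorthogonal rational functions of Wilson \cite{Wilson} and their elliptic extension by Spiridonov and Zhedanov \cite{SZ}, which solve generalized eigenvalue problems (GEVPs) \cite{Zhedanov} in both the degree and the variable. Rains \cite{Rains06,Rains10} extended them to symmetric functions of $n$ variables, from which the Koornwinder and Macdonald polynomials are obtained as limits \cite{vdBR}.

An algebraic theory of bispectral rational functions is being built on meta algebras and Leonard trios. The Racah case is treated by Cramp\'e, Labriet, Morey, Tsujimoto, Vinet and Zhedanov \cite{Meta}, who list the multivariate and the elliptic levels among the open directions. The classification of trios in one variable was begun in \cite{Trio}, for a subclass that leads to Wilson's functions. In several variables, the closest results that we know concern interpolation functions. Okounkov characterized the interpolation Macdonald polynomials \cite{Okounkov1}, and Rains showed that the elliptic interpolation grids form an open subset of the space of perfect bigrids \cite[Section 7]{Rains06}. Neither result says which families are bispectral.

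Here we define Leonard trios of rank $n$ and classify the generic ones for all $n\ge2$. The definition contains no curve, no weight and no formula. Genericity is a condition on the grids alone. We find that bispectrality forces a curve of arithmetic genus one, the Macdonald parameter $t$ and a very-well-poised series. The outcome, Theorem \ref{thm:main}, consists of Rains' functions and of one further family, which has no counterpart in one variable and has more parameters than Rains' as soon as $n\ge3$.

The paper is organized as follows. Trios of rank $n$ are defined in Section \ref{sec:trios}, and their grids are placed on biquadratic curves in Section \ref{sec:grids}. Section \ref{sec:families} presents the two families and states the theorem. Section \ref{sec:operators} studies the difference operators that preserve rational functions with prescribed poles. In Section \ref{sec:eigenbases}, these operators are used to match the two grids and to expand the eigenfunctions. Section \ref{sec:proof} proves the bispectrality of the two families and completes the classification.

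\section{Leonard Trios of Rank $n$}\label{sec:trios}

Fix $n\ge2$. Let $\Lambda$ be the set of partitions with at most $n$ parts, ordered by inclusion, and let $\Lambda_m=\{\lambda\in\Lambda:\lambda_1\le m\}$. We write $1^n=(1,\dots,1)$, and $\lambda\sim\mu$ if $|\lambda_i-\mu_i|\le1$ for all $i$. Put
\[
e(v,x)=\prod_{i=1}^n(v-x_i),\qquad e(\infty,x)=1 .
\]
Unordered $n$-tuples of points of $\PP^1$ form a projective space $\PP^n$. The space $\cP_m$ of symmetric polynomials of degree at most $m$ in each variable is the space of forms of degree $m$ on $\PP^n$, and $\dim\cP_m=|\Lambda_m|$. For a sequence $b=(b_k)_{k\ge0}$ of distinct points, set
\[
\cF_m(b)=\frac{\cP_m}{e(b_0,x)\cdots e(b_{m-1},x)},\qquad \cF(b)=\bigcup_m\cF_m(b).
\]
Two elementary facts will be used.
\begin{itemize}
\item[(E1)] Evaluations at distinct points of $\PP^n$ outside the polar hyperplanes are linearly independent on $\cF(b)$, over any extension of $\CC$. This is seen with products of linear forms.
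\item[(E2)] If the points $w_i(k)\in\PP^1$, $1\le i\le n$, $0\le k\le m$, are distinct, then a form of degree $m$ that vanishes at $(w_1(\kappa_1),\dots,w_n(\kappa_n))$ for all $\kappa\in\Lambda_m$ is zero. Indeed, it is divisible by $e(w_n(0),x)$ by induction on $n$, and the quotient vanishes by induction on $m$.
\end{itemize}

A \emph{grid} consists of pairwise distinct complex numbers $x_i(k)$ and $b_k$, with $1\le i\le n$ and $k\ge0$. The $b_k$ are its poles, and $x(\mu)=(x_1(\mu_1),\dots,x_n(\mu_n))$, $\mu\in\Lambda$, are its points.

\begin{definition}\label{def:trio}
A Leonard trio of rank $n$ on two grids $(x,b)$ and $(y,b^*)$ is a pair of matrices $R,S$ indexed by $\Lambda\times\Lambda$ with the following properties.
\begin{itemize}
\item[(i)] $R(\lambda,\mu)=R_\lambda(x(\mu))=R^*_\mu(y(\lambda))$, where, for every $m$, the families $(R_\lambda)_{\lambda\in\Lambda_m}$ and $(R^*_\mu)_{\mu\in\Lambda_m}$ are bases of $\cF_m(b)$ and $\cF_m(b^*)$.
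\item[(ii)] There are polynomials $X_{\lambda\lambda'}$ and $X^*_{\mu\mu'}$ of degree at most $n$ such that
\begin{align}
e(v,x(\mu))\,S(\lambda,\mu)&=\sum_{\lambda'\sim\lambda}X_{\lambda\lambda'}(v)\,R(\lambda',\mu),\label{eq:rec}\\
e(u,y(\lambda))\,S(\lambda,\mu)&=\sum_{\mu'\sim\mu}X^*_{\mu\mu'}(u)\,R(\lambda,\mu').\label{eq:diff}
\end{align}
\item[(iii)] These polynomials are nonzero when their two indices differ by $\pm1^n$.
\end{itemize}
\end{definition}

The definition is symmetric in the two grids. Objects attached to the second grid carry a star, and the word ``dually'' refers to this symmetry.

\medskip
\paragraph{\textbf{Link with the trios in one variable.}}
Eliminating $S$ from \eqref{eq:rec} gives $n$ GEVPs in $\lambda$, and \eqref{eq:diff} gives $n$ GEVPs in $\mu$. For $n=1$ and finite matrices, these are the relations of a Leonard trio $(V,\widetilde V,Z)$ of \cite{Trio}. There $R$ is the matrix of overlaps between the eigenbases of $V$ and $\widetilde V$, and $S$ is the matrix of $Z$ between these bases. The two relations say that $\widetilde VZ$ and $ZV$ are tridiagonal.

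\medskip
\paragraph{\textbf{The operators $L(u)$.}}
The coefficient of $v^n$ in \eqref{eq:rec} shows that $S(\lambda,\mu)=S_\lambda(x(\mu))$ with $S_\lambda\in\cF_{\lambda_1+1}(b)$. By (E2), we then have $e(v,x)S_\lambda=\sum X_{\lambda\lambda'}(v)R_{\lambda'}$ identically in $x$. Taking $v=0$, we see that for $\lambda\in\Lambda_m$ the function $S_\lambda$ lies in
\[
\cG_m=\frac{\cP_m}{e(b_0,x)\cdots e(b_m,x)} .
\]
These functions form a basis of $\cG_m$. Indeed, if $\lambda$ is a maximal index in a nontrivial combination of them, then $R_{\lambda+1^n}$ occurs in $e(v,x)$ times that combination, by (iii). Define linear maps on $\cF(b)$ by
\begin{equation}\label{eq:L}
L(u)R_\lambda=e(u,y(\lambda))\,S_\lambda .
\end{equation}
Relation \eqref{eq:diff} says that they are \emph{local}, in the sense that
\begin{equation}\label{eq:local}
(L(u)f)(x(\mu))=\sum_{\mu'\sim\mu}X^*_{\mu\mu'}(u)\,f(x(\mu')),\qquad f\in\cF(b).
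\end{equation}
We fix a value $u_0$, outside a countable set, such that $L(u_0)\cF_m(b)=\cG_m$ for all $m$ and all the numbers $X^*_{\mu,\mu\pm1^n}(u_0)$ are nonzero.

\section{Biquadratic Grids}\label{sec:grids}

Biquadratic grids are familiar from rational interpolation in one variable \cite{SZ07}; see \cite{VZ} for polynomials. Our first result needs no genericity assumption. Throughout, $\eps$ runs over $\{-1,0,1\}^n$, and $M=n3^n$.

\begin{pr}\label{pr:curve}
For every Leonard trio of rank $n$, there is a reduced symmetric curve $\cE\subset\PP^1\times\PP^1$ of bidegree $(2,2)$ that contains $(x_i(k),x_i(k+1))$ for all $i,k$, and $(b_{m-1},b_m)$ for all $m\ge M$.
\end{pr}

\begin{proof}
Write $L=L(u_0)$.

(i) \emph{The equation of the curve.} Let $W_i\subset\CC^3$ be an irreducible component of positive dimension of the Zariski closure of the triples $(x_i(k-1),x_i(k),x_i(k+1))$. Its coordinate functions $\xi_i^{-1},\xi_i^0=\xi_i,\xi_i^{1}$ are nonconstant and distinct. Partitions with widely spaced parts give a dense subset of $W=W_1\times\dots\times W_n$. By (E1), there are $3^n$ functions $f_j\in\cF(b)$ with $\det(f_j(\xi^\eps))\ne0$, where $\xi^\eps=(\xi_i^{\eps_i})_i$. Solving \eqref{eq:local} for its coefficients by Cramer's rule, we obtain $c_\eps\in\CC(W)$ with $c_{\pm1^n}\ne0$ and
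\begin{equation}\label{eq:generic}
(Lf)(\xi)=\sum_\eps c_\eps f(\xi^\eps),\qquad f\in\cF(b).
\end{equation}

Let $\sigma$ be a $\CC$-automorphism of an algebraic closure of $\CC(W)$ that permutes $\xi_1,\dots,\xi_n$. Every permutation arises in this way. Since $\sigma$ fixes the left side of \eqref{eq:generic}, (E1) shows that it permutes the points $\xi^\eps\in\PP^n$ with $c_\eps\ne0$. Hence it permutes the $2n$ elements $\xi_i^{\pm1}$, and these are algebraic over $\CC(\xi)$. The fields $\CC(W_i)$ are algebraically independent, so $\xi_i^{\pm1}$ is algebraic over $\CC(\xi_i)$ and over no other $\CC(\xi_j)$. Thus $\sigma\xi_i=\xi_j$ implies $\sigma\{\xi_i^{\pm1}\}=\{\xi_j^{\pm1}\}$.

It follows that the sum and the product of $\xi_i^{1}$ and $\xi_i^{-1}$ are rational functions of $\xi_i$, the same for all $i$. So $\xi_i^{\pm1}$ are the roots of $\Phi(\xi_i,\cdot)$, for a polynomial $\Phi$ that is quadratic in its second argument and has no factor depending on one argument only. By \eqref{eq:generic}, for very general $x\in\CC^n$ the functional $f\mapsto(Lf)(x)$ is a combination of evaluations at $3^n$ points $x^\eps$. The $i$-th coordinate of $x^\eps$ is $x_i$ or a root of $\Phi(x_i,\cdot)$.

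(ii) \emph{The grid points.} Let $\mu_n\ge1$. Let $x$ tend to $x(\mu)$ along a sequence of very general points for which each $x^\eps$ converges in $\PP^n$. We claim that $x(\mu\pm1^n)$ is one of the limits. Suppose not. Choose convergent linear forms that vanish at the $x^\eps$, and fixed linear forms that vanish at the other points $x(\mu')$, $\mu'\sim\mu$, all of them nonzero at $x(\mu\pm1^n)$ in the limit. Their product is the numerator of a convergent sequence $f$ in some $\cF_m(b)$, with $(Lf)(x)=0$. The limit contradicts \eqref{eq:local}.

Hence $x_i(\mu_i\pm1)$ is a root of $\Phi(x_j(\mu_j),\cdot)$ for some $j$. We deduce that $\Phi(x_i(k),x_i(k\pm1))=0$ for $k\ge1$, by descending induction on $i$. Take $\mu_i=k$. For $j>i$ take $\mu_j=1$, so that the roots are $x_j(0)$ and $x_j(2)$. For $j<i$ take $\mu_j$ so large that $\Phi(x_j(\mu_j),x_i(k\pm1))\neq0$. Only $j=i$ remains.

The points $(x_1(k),x_1(k\pm1))$ fill infinitely many fibres of the curve $\cE=\{\Phi=0\}$, so they are dense in it. Therefore $\cE$ is symmetric, and its bidegree is $(2,2)$.

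(iii) \emph{The poles.} Suppose that $m\ge M$ and $\Phi(b_m,b_{m-1})\ne0$. Let $x$ tend as above to a very general point with first coordinate $b_m$. The linear form $H=e(b_{m-1},\cdot)$ vanishes at none of the limits of the $x^\eps$. Complete it to coordinates $H,T_1,\dots,T_n$ on $\PP^n$. The form $\prod_\eps\big(T_j-(T_j/H)(x^\eps)H\big)$ has bounded coefficients, vanishes at all the $x^\eps$, and equals $T_j^{3^n}$ modulo $H$. Every monomial of degree $m$ is divisible by $H$ or by some $T_j^{3^n}$. Thus each $f\in\cF_m(b)$ agrees at the $x^\eps$ with a bounded sequence in $\cF_{m-1}(b)$. Since $L\cF_{m-1}(b)=\cG_{m-1}$, the values $(Lf)(x)$ stay bounded. This contradicts $L\cF_m(b)=\cG_m$.
\end{proof}

Suppose that $\cE$ is irreducible. We recall its classical parametrization (see \cite[Section 15.10]{Baxter} for the smooth case). The smooth locus of $\cE$ is a group $\Gamma=\CC/\Omega$, where $\Omega$ is discrete of rank $2$, $1$ or $0$ according as $\cE$ is smooth, nodal or cuspidal. Translations and the map $z\mapsto-z$ extend to $\cE$. The point $z$ has coordinates $(\sx(z),\sx(z+\eta))$, where $\sx$ is an even function of degree two. The neighbours of $\sx(z)$ are thus $\sx(z\pm\eta)$, while a singular value is its own only neighbour. Proposition \ref{pr:curve} gives
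\begin{equation}\label{eq:param}
x_i(k)=\sx(a_i+k\eta)\quad(k\ge0),\qquad b_k=\sx(\beta+k\eta)\quad(k\ge M).
\end{equation}
Put $a=a_n$ and $\theta=a_{n-1}-a_n$.

\begin{definition}
The trio is generic if $\cE$ is irreducible, the four points $\eta,\theta,a,\beta$ of $\Gamma$ are linearly independent over $\ZZ$, and the same holds for the second grid.
\end{definition}

No relation between the two grids is assumed, nor any further relation among the $a_i$.

\section{The Two Families}\label{sec:families}

Let $[z]=z\prod_{\omega\in\Omega\setminus0}(1-z/\omega)\exp(z/\omega+z^2/2\omega^2)$ be the Weierstrass function of $\Omega$. In rank $1$ it is a sine times a Gaussian, and in rank $0$ it is $z$. For $d\ge2$, let $\Theta_d(s)$ be the span of the products $[z-w_1]\cdots[z-w_d]$ with $\sum w_j=s$. It has dimension $d$, and it is the space of sections of a line bundle of degree $d$ on $\cE$, without base points. We denote by $\Sym^n\Theta_d(s)$ the symmetric functions of $z_1,\dots,z_n$ that lie in $\Theta_d(s)$ in each variable.

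We have $\sx=\sx_1/\sx_0$ for a basis $\sx_0,\sx_1$ of $\Theta_2(0)$, and
\begin{equation}\label{eq:xdiff}
\sx(z)-\sx(w)=\mathrm{const}\cdot\frac{[z+w][z-w]}{\sx_0(z)\,\sx_0(w)} .
\end{equation}
In particular $[2z+c]\in\Theta_4(-2c)$. Let $\sy=\sy_1/\sy_0$ be a second function of the same kind.

Take $\eta,\theta,a,\beta,a^*,\beta^*\in\CC$ with $a+\beta=a^*+\beta^*$, such that both $(\eta,\theta,a,\beta)$ and $(\eta,\theta,a^*,\beta^*)$ are independent in $\Gamma$. Set
\[
A_i(k)=-\beta+(i-1)\theta-k\eta,\qquad B_i(k)=a+(n-i)\theta+k\eta .
\]
Write $A(\kappa)=(A_i(\kappa_i))_i$ and $B(\kappa)=(B_i(\kappa_i))_i$. The grids that will occur are
\begin{equation}\label{eq:grids}
x_i(k)=\sx(B_i(k)),\quad b_k=\sx(\beta+k\eta),\qquad y_i(k)=\sy(B_i^*(k)),\quad b_k^*=\sy(\beta^*+k\eta),
\end{equation}
where $\sx$ and $\sy$ are chosen so that these values are finite. We shall use the constants
\[
\delta=a-\beta+(n-1)\theta,\qquad \gamma=a^*-\beta+(n-1)\theta,\qquad s=a-2a^*-\eta,\qquad \zeta=s-\delta .
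\]
Note that
\begin{equation}\label{eq:AB}
A_i(k)+B_i(k)=\delta,\qquad A_i(k+1)+B_i(k)=\delta-\eta,\qquad A_i^*(k)=\gamma-B_i(k).
\end{equation}

\subsection{Interpolation functions}
Write $\cF_m[\beta]$ and $\cF[\beta]$ for the spaces with poles $\sx(\beta+k\eta)$, $k\ge0$. The point $\sx(A(\kappa-1^n))\in\PP^n$ lies on exactly one polar hyperplane if $\kappa\ne0$, and on none if $\kappa=0$. Choose a local equation $H$ of the polar divisor there, and let $\res_\kappa f$ be the value of $Hf$ at this point. By (E2), the $\res_\kappa$ with $\kappa\in\Lambda_m$ form a basis of the dual of $\cF_m[\beta]$. The others vanish on $\cF_m[\beta]$.

With products taken over the boxes $(i,j)$ of $\kappa$, and with $\kappa'$ the conjugate partition, let
\begin{gather*}
[z]_\kappa=\prod[z+(j-1)\eta-(i-1)\theta],\qquad C^-_\kappa(z)=\prod[z+(\kappa_i-j)\eta+(\kappa'_j-i)\theta],\\
C^+_\kappa(z)=\prod[z+(\kappa_i+j-1)\eta+(2-\kappa_j'-i)\theta].
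\end{gather*}
We use the interpolation functions of Rains \cite{Rains06}, found independently by Coskun and Gustafson \cite{CG}, through the following two results.
\begin{itemize}
\item[(R1)] \cite[Section 3]{Rains06} There are $\varphi_\kappa\in\cF[\beta]$ such that $\res_\nu\varphi_\kappa=0$ unless $\nu\subset\kappa$, $\varphi_\kappa(x(\mu))=0$ unless $\kappa\subset\mu$, and $\varphi_\kappa(x(\kappa))\ne0$. They are normalized by
\[
\varphi_\kappa\big(\sx(z),\sx(z+\theta),\dots,\sx(z+(n-1)\theta)\big)=\frac{[a-z]_\kappa\,[a+(n-1)\theta+z]_\kappa}{[\beta-z]_\kappa\,[\beta+(n-1)\theta+z]_\kappa}.
\]
\item[(R2)] (Pieri identity, \cite[Section 4]{Rains06}) Let $\psi_\nu$ be $\varphi_\nu$ with $\beta$ replaced by $\beta+\eta$. Then
\[
\frac{e(v,x)}{e(b_0,x)}\,\psi_\nu=\sum_{\nu\subset\kappa\subset\nu+1^n}\pi_{\nu\kappa}(v)\,\varphi_\kappa ,
\]
and none of the polynomials $\pi_{\nu\kappa}$ in this sum is zero.
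\end{itemize}
We say that $\kappa/\nu$ is a vertical strip when $\nu\subset\kappa\subset\nu+1^n$.

These results are stated in \cite{Rains06} for $\Omega$ of rank two and generic parameters. The $\varphi_\kappa$ are finite sums of quotients of products of brackets, by the branching rule \cite[Theorem 4.16]{Rains06}. The values $\varphi_\kappa(x(\kappa))$ and the Pieri coefficients are single such quotients, up to the factors $\sx_0$ of \eqref{eq:xdiff}. The brackets that contain no variable have nontrivial integer combinations of $\eta,\theta,a,\beta$ as arguments, and so they do not vanish. Hence (R1) and (R2) hold under our independence assumption, and by continuity in all three ranks.

By (R1) and a count of dimensions,
\begin{equation}\label{eq:U}
U_\lambda:=\{f\in\cF[\beta]:\ \res_\nu f=0\text{ unless }\nu\subset\lambda\}=\operatorname{span}\{\varphi_\kappa:\kappa\subset\lambda\},
\end{equation}
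and $\res_\kappa\varphi_\kappa\ne0$.

\subsection{The classification}
Put $\alpha=a+\beta+(n-1)\theta-\eta$, $\,2\kappa^2=(2\kappa_1,2\kappa_1,2\kappa_2,2\kappa_2,\dots)$ and
\[
d_\kappa=\frac{(-1)^{|\kappa|}\,[n\theta]_\kappa\,[\alpha+\eta]_{2\kappa^2}}{[\alpha+\eta-n\theta]_\kappa\,C^-_\kappa(\eta)\,C^-_\kappa(\theta)\,C^+_\kappa(\alpha)\,C^+_\kappa(\alpha+\eta-\theta)} .
\]
Consider the terminating series
\begin{equation}\label{eq:R}
R(\lambda,\mu)=\sum_\kappa d_\kappa\,\rho_\kappa\,\varphi_\kappa(x(\mu))\,\varphi^*_\kappa(y(\lambda))
\end{equation}
with one of the following two choices of coefficients:
\begin{align}
\rho_\kappa&=\prod_{i=1}^n\prod_{k=0}^{\kappa_i-1}\frac{h(A_i(k))}{h(B_i(k))},&& h\in\Theta_3(s),\tag{I}\\
\rho_\kappa&=\frac{K(A(0))}{K(A(\kappa))}\prod_{i=1}^n\prod_{k=0}^{\kappa_i-1}\frac{[A_i(k)-\zeta-\eta]}{[B_i(k)-\zeta-\eta]},&& K\in\Sym^n\Theta_2(\delta-\eta).\tag{II}
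\end{align}
It is understood that no factor in these expressions vanishes.

\begin{theorem}\label{thm:main}
Let $n\ge2$. The grids of a generic Leonard trio of rank $n$ have the form \eqref{eq:grids}, and its matrix $R$ is a constant multiple of \eqref{eq:R}, with coefficients \textup{(I)} or \textup{(II)}.

Conversely, each of these matrices satisfies conditions \textup{(i)} and \textup{(ii)} of Definition \ref{def:trio} for a suitable $S$. Condition \textup{(iii)} holds when $h$, respectively $K$, lies outside a countable union of hyperplanes.
\end{theorem}

\paragraph{\textbf{The first family.}}
Let $\Omega=\ZZ+\tau\ZZ$ and $h(z)=[z+\tau_1][z+\tau_2][z+\tau_3]$. Let $p$, $q$, $t$, $t_0$, $t_1$, $t_2$, $t_3/p$, $u_0$ be the images of $\tau,\eta,\theta,a,\tau_1,\tau_2,\tau_3,\eta-\beta$ under $z\mapsto\exp(2\pi iz)$, and define $u_1$ by $t^{2n-2}t_0t_1t_2t_3u_0u_1=pq$. (This $u_0$ is Rains' parameter and is unrelated to the value fixed in Section \ref{sec:trios}.) Then \eqref{eq:R} with (I) is, term by term, the series that defines Rains' function $\widetilde R^{(n)}_\lambda(\,\cdot\,;t_0{:}t_1,t_2,t_3;u_0,u_1;q,t;p)$ \cite[Definition 12]{Rains06}. We need one property of it.
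\begin{itemize}
\item[(R3)] \cite[Theorem 5.8]{Rains06} Let $t^{n-1}t_0t_1=q^{-N}$, the parameters being otherwise generic. Let $T_\lambda$ be $R_\lambda$ with $u_0$ and $u_1$ exchanged. There is a weight $w$ such that, for $\lambda,\lambda'\in\Lambda_N$, the sum $\sum_{\mu\in\Lambda_N}w(\mu)R_\lambda(x(\mu))T_{\lambda'}(x(\mu))$ is nonzero exactly when $\lambda=\lambda'$. The weight depends on each $u\in\{u_0,u_1\}$ through the factor
\[
\prod_{i=1}^n\prod_{k=0}^{\mu_i-1}\frac{\vartheta(t_0t^{n-i}q^ku)}{\vartheta(p\,t_0t^{n-i}q^{k+1}/u)},\qquad \vartheta(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z).
\]
\end{itemize}

\paragraph{\textbf{The second family.}}
The elements of $\Theta_2(c)$ are invariant under $z\mapsto c-z$. By \eqref{eq:AB}, if $K=K_1(z_1)\cdots K_1(z_n)$, then (II) reduces to (I) with $h=[z-\zeta-\eta]K_1$. For every other $K$, the coefficient $\rho_\kappa$ is not a product of functions of the single parts $\kappa_i$, because the points $A(\kappa)$ are Zariski dense in $\Gamma^n$. The series is then not of type (I). Both families depend on the six parameters $\tau,\eta,\theta,a,\beta,a^*$. Up to scale, $h$ adds two more and $K$ adds $n$.

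\section{Difference Operators}\label{sec:operators}

In this section $\eta,\theta,a,\beta$ are independent, and the grid has the form \eqref{eq:param}. We do not yet assume that the $a_i$ are equally spaced. Let $P_\eps:\cE^n\to\PP^n$ be the map $P_\eps(z)=\sx(z+\eps\eta)$.

Let $L$ be a linear map from $\cF(b)$ to symmetric rational functions that is local on the grid, with coefficients $D_{\mu\mu'}$. The points $(a_i+\mu_i\eta)_i$ are dense in $\Gamma^n$. As for \eqref{eq:generic}, Cramer's rule gives unique rational functions $c_\eps$ on $\Gamma^n$ such that
\begin{equation}\label{eq:op}
(Lf)(P_0(z))=\sum_\eps c_\eps(z)f(P_\eps(z)).
\end{equation}
By uniqueness, $c_{\sigma\eps}(\sigma z)=c_\eps(z)$ for every signed permutation $\sigma$. At a grid point where the $P_\eps$ are distinct and outside the polar hyperplanes, $c_\eps$ is regular. Its value there is $D_{\mu,\mu+\eps}$, or $0$ if $\mu+\eps\notin\Lambda$. This applies whenever $\mu_n\ge1$. Taking $\mu_{n-1}-\mu_n\in\{0,1\}$, and using density and symmetry, we get
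\begin{equation}\label{eq:wall}
c_\eps=0\ \text{ on }\ z_i-z_j=\theta+l\eta\qquad\text{if } l\in\{0,1\}\text{ and } l+\eps_i<\eps_j .
\end{equation}
If $\sx(a-\eta)$ is not a pole, the partitions with $\mu_n=0$ show in the same way that
\begin{equation}\label{eq:floor}
c_{1^n}=0\ \text{ on }\ z_i=-a .
\end{equation}

We call a map $L:\cF[\beta]\to\cF[\beta+\eta]$ \emph{admissible} if it satisfies \eqref{eq:op} and \eqref{eq:wall}. Such a map will be described by its leading coefficient, an idea borrowed from Rains' construction of elliptic difference operators \cite{Rains20}. Admissibility does not depend on the choice of $\sx$, which may therefore be assumed finite at any finitely many points.

\begin{lemma}\label{lem:reg}
Let $L$ be admissible, and fix $\eps$ and $z^0\in\cE^n$. Let $H$ and $H'$ be local equations of the polar divisors of $\cF[\beta]$ at $P_\eps(z^0)$ and of $\cF[\beta+\eta]$ at $P_0(z^0)$. Say that $\eps'\ne\eps$ collides with $\eps$ if $c_{\eps'}\ne0$ and $P_{\eps'}(z^0)=P_\eps(z^0)$. Then
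\[
c_\eps(z)\,\frac{H'(P_0(z))}{H(P_\eps(z))}\prod_{\eps'\text{ colliding}}e\big(\sx(z_1+\eps_1'\eta),P_\eps(z)\big)
\]
is regular at $z^0$.
\end{lemma}

\begin{proof}
For each $\eps'\ne\eps$ with $c_{\eps'}\ne0$, choose a linear form on $\PP^n$, with coefficients regular at $z^0$, that vanishes at $P_{\eps'}(z)$. If $\eps'$ collides, take $e(\sx(z_1+\eps_1'\eta),\cdot)$. Otherwise take a form that is nonzero at $P_\eps(z^0)$ when $z=z^0$. Multiply these forms by a high power of a constant linear form that is nonzero at $P_\eps(z^0)$. The product is the numerator of an element $f$ of $\cF_m[\beta]$, with $m$ large and with coefficients regular at $z^0$. For this $f$, only the term $\eps$ survives in \eqref{eq:op}, and $H'(P_0(z))$ times the left side is regular.
\end{proof}

\begin{pr}\label{pr:symbol}
If $L$ is admissible, then
\begin{equation}\label{eq:symbol}
c_{1^n}(z)=G(z)\prod_{i}\frac{[z_i-\beta][z_i-\beta+\eta]}{[2z_i][2z_i+\eta]}\prod_{i<j}\frac{[z_i+z_j+\theta][z_i+z_j+\theta+\eta]}{[z_i+z_j][z_i+z_j+\eta]}
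\end{equation}
with $G\in\Sym^n\Theta_6\big(2(n-1)\theta-2\beta-\eta\big)$. The function $G$, called the symbol of $L$, determines $L$.
\end{pr}

\begin{proof}
Fix very general $z_2,\dots,z_n$ and let $z_1$ run over $\cE$. The values $\sx(z_j+k\eta)$, $j\ge2$, are distinct. A collision of $\eps'$ with $\eps$ is therefore of one of two kinds:
\begin{itemize}
\item[(a)] $\eps'$ differs from $\eps$ only in position $1$, and $\sx(z_1+\eps_1\eta)=\sx(z_1+\eps_1'\eta)$;
\item[(b)] $\eps'$ differs from $\eps$ in position $1$ and in one other position $j$, and
\[
\sx(z_1+\eps_1\eta)=\sx(z_j+\eps_j'\eta),\qquad \sx(z_1+\eps_1'\eta)=\sx(z_j+\eps_j\eta).
\]
\end{itemize}

Take $\eps=1^n$. In case (a), the factor in Lemma \ref{lem:reg} is a local equation of $[2z_1+\eta]$ or of $[2z_1]$, by \eqref{eq:xdiff}. This includes the singular point of $\cE$, if there is one. In case (b), the equations force $\eps_1'=\eps_j'\in\{0,-1\}$ and $z_1+z_j+(1+\eps'_j)\eta=0$ in $\Gamma$, and the factor has a simple zero. The quotient $H'(P_0)/H(P_{1^n})$ has simple poles at $z_1=\beta$ and $z_1=\beta-\eta$, and is a unit elsewhere.

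Hence $c_{1^n}$ times the denominator of \eqref{eq:symbol} is a regular section in $z_1$. It vanishes at $\beta$ and $\beta-\eta$, and also at $-z_j-\theta$ and $-z_j-\theta-\eta$, by \eqref{eq:wall} and symmetry. Dividing by the corresponding brackets gives \eqref{eq:symbol}.

Suppose now that $G=0$ and $L\ne0$. Let $r<n$ be the largest number of nonzero entries of an $\eps$ with $c_\eps\ne0$. By symmetry, take $\eps=(0^{n-r},1^r)$. Maximality excludes case (a). In case (b) it requires $\eps_j=1$ and $\eps'_j=0$, so that $z_1=\pm z_j$ and $\eps_1'=\pm1$. By Lemma \ref{lem:reg}, the function $c_\eps$ has at most $2r$ poles in $z_1$, counted with multiplicity, and it vanishes at $\pm\beta$. By \eqref{eq:wall}, it also vanishes at the $2r$ points $\pm(z_j+\theta)$ with $\eps_j=1$. So $c_\eps=0$, a contradiction.
\end{proof}

\begin{pr}\label{pr:triangular}
Let $L$ be admissible, and let $\res'_\lambda$ denote the functionals attached to $\cF[\beta+\eta]$. Then $\res'_\lambda\circ L$ is a combination of the $\res_\kappa$ with $\kappa\supset\lambda$. The coefficient of $\res_\lambda$ is $G(A(\lambda))$ times a nonzero constant independent of $L$.
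\end{pr}

\begin{proof}
Multiply \eqref{eq:op} by $H'(P_0(z))$ and put $z=-A(\lambda)$. There are no collisions at this point. By Lemma \ref{lem:reg}, the term $\eps$ gives a multiple of $\res_\kappa f$ if $\kappa=\lambda+1^n+\eps$ is a partition. If it is not, the term vanishes by \eqref{eq:wall}, since $z_i-z_{i+1}=\theta+(\lambda_i-\lambda_{i+1})\eta$. For $\eps=-1^n$, the quotient $H'(P_0)/H(P_\eps)$ is a unit and $c_{-1^n}(-A(\lambda))=c_{1^n}(A(\lambda))$. The explicit factor in \eqref{eq:symbol} is finite and nonzero at $A(\lambda)$.
\end{proof}

\section{Generalized Eigenbases}\label{sec:eigenbases}

Let $d'_\nu$ be $d_\nu$ with $\alpha$ replaced by $\alpha+\eta$, and put
\[
E(z;u)=\prod_{i=1}^n[z_i+a]\,\big(u\,\sy_0(z_i-\gamma)-\sy_1(z_i-\gamma)\big).
\]

\begin{pr}\label{pr:split}
The grids of a generic trio have the form \eqref{eq:grids}. There are nonzero numbers $\rho_\kappa$ and $\rho'_\nu$ such that $R$ is given by \eqref{eq:R} and
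\begin{equation}\label{eq:S}
e(b_0,x(\mu))\,e(b_0^*,y(\lambda))\,S(\lambda,\mu)=\sum_\nu d'_\nu\,\rho'_\nu\,\psi_\nu(x(\mu))\,\psi^*_\nu(y(\lambda)).
\end{equation}
The map $\widehat L(u)=e(b_0,x)L(u)$ is admissible, and its symbol is $g(z)E(z;u)$ for some $g\in\Sym^n\Theta_3(s)$.
\end{pr}

\begin{proof}
(i) \emph{The spectrum.} So far \eqref{eq:param} describes only the poles with $k\ge M$. Put
\[
r(x)=\prod_{k<M}\frac{e(\sx(\beta+k\eta),x)}{e(b_k,x)},\qquad \widehat L(u)=e(\sx(\beta),x)\,r^{-1}L(u)\,r .
\]
We shall see that $r=1$. The map $\widehat L(u)$ is admissible, and its symbol $G(z;u)$ is a polynomial of degree at most $n$ in $u$. For $m\ge M$, the map $\widehat L(u_0)$ sends $\cF_m[\beta]$ onto $\cF_m[\beta+\eta]$.

Consider the operators $\widehat L(u_0)^{-1}\widehat L(u)$ on $\cF_m[\beta]$. By \eqref{eq:L}, they are diagonal in the basis $r^{-1}R_\lambda$. Their eigenvalues $e(u,y(\lambda))/e(u_0,y(\lambda))$ are pairwise distinct as polynomials in $u$. By Proposition \ref{pr:triangular}, they are also triangular, with diagonal entries $G(A(\kappa);u)/G(A(\kappa);u_0)$. Hence there is a bijection $\lambda\mapsto\bar\lambda$ of $\Lambda$, preserving $\Lambda_m$ for all $m\ge M$, such that
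\begin{equation}\label{eq:spec}
G(A(\bar\lambda);u)\ \text{ is a nonzero constant multiple of }\ e(u,y(\lambda)).
\end{equation}

(ii) \emph{Factorization of the symbol.} Let $m$ be large. By \eqref{eq:spec}, $G(A(\kappa);y_1(m))=0$ for all $\kappa$ with $\kappa_1=m$. Since $G$ has degree $6$ in each $z_i$, it follows that $G(A_1(m),z_2,\dots,z_n;y_1(m))$ vanishes identically.

Let $D\subset\Gamma\times\CC$ be the Zariski closure of the points $(A_1(m),y_1(m))$, with its isolated points removed. As $G\ne0$, this is a curve, and each of its components dominates both factors. For general $z$, the polynomial $G(z;\cdot)$ vanishes on the fibres of $D$ over $z_1,\dots,z_n$, by symmetry. These fibres are disjoint and the degree is at most $n$. So $D$ is the graph of a nonconstant rational function $Y$ on $\Gamma$. We conclude that $Y(A_1(m))=y_1(m)$ for large $m$, and that
\begin{equation}\label{eq:roots}
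\text{the roots of }G(z;\cdot)\text{ are }Y(z_1),\dots,Y(z_n)\text{ whenever }G(z;\cdot)\ne0 .
\end{equation}

(iii) \emph{The two curves coincide.} The map $z\mapsto(Y(-\beta-z),Y(-\beta-z-\eta))$ sends $m\eta$ to the point $a_1^*+m\eta^*$ of $\cE^*$ for all large $m$. It thus defines a rational map $\chi:\Gamma\to\Gamma^*$ with $\chi(z+\eta)=\chi(z)+\eta^*$. The derivative $\chi'$ is a rational function with a period of infinite order, so it is a constant $\varkappa$. Multiplication by $\varkappa$ is then a homomorphism $\Gamma\to\Gamma^*$ that takes $\eta$ to $\eta^*$.

Dually we obtain $\varkappa^*$, and the endomorphism $\varkappa^*\varkappa-1$ of $\Gamma$ kills $\eta$. A nonzero endomorphism has finite kernel, so $\varkappa^*\varkappa=1$. After rescaling, we have $\Gamma^*=\Gamma$, $\eta^*=\eta$ and $Y(z)=\sy(a_1^*-\beta-z)$.

(iv) \emph{The labels.} Put $\bar a_j=a_1^*-(j-1)\theta$. By \eqref{eq:spec} and \eqref{eq:roots}, $y(\lambda)$ is the unordered tuple of the values $\sy(\bar a_j+\bar\lambda_j\eta)$. Each sequence $\sy(a_i^*+k\eta)$ therefore meets some sequence $\sy(\bar a_{j(i)}+l\eta)$ infinitely often. The equation $a_i^*+k\eta=-\bar a_j-l\eta$ has finitely many solutions with $k,l\ge0$. Hence $a_i^*=\bar a_{j(i)}+l_i\eta$ in $\Gamma$, with $l_i\in\ZZ$. The map $i\mapsto j(i)$ is a permutation, because different rows of the grid are disjoint.

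The independent points $\eta,\theta^*,a^*$ now lie in the group generated by $\eta,\theta,a_1^*$, so the latter are independent too. The values $\sy(\bar a_j+l\eta)$, $l\in\ZZ$, are then pairwise distinct, and $\bar\lambda_{j(i)}=\lambda_i+l_i$. Widely spaced $\lambda$ give $j(i)=i$, and bijectivity on $\Lambda$ gives $l_i=0$. Thus $\bar\lambda=\lambda$, $\theta^*=\theta$, $a_i^*=a^*+(n-i)\theta$ and $Y(z)=\sy(z-\gamma)$. Dually, $a_i=a+(n-i)\theta$.

(v) \emph{The poles.} By Proposition \ref{pr:triangular}, the operators of step (i) preserve $U_\lambda$, and the eigenvalue with index $\lambda$ occurs there. It is simple, so $r^{-1}R_\lambda\in U_\lambda$. For $\lambda=0$ this says that $r$ is constant. Then $\cF_m(b)=\cF_m[\beta]$ for all $m$, so $b_k=\sx(\beta+k\eta)$ for all $k$, and $r=1$. The same holds dually.

For $\mu=(m,0,\dots,0)$ we have $e(b_m^*,y)S^*_\mu\in\cF_m(b^*)$. Hence $b^*_m$ is a root of the nonzero polynomial $X^*_{\mu,\mu+1^n}$, which is proportional to $G(B(\mu);\cdot)$. By \eqref{eq:roots}, $b_m^*=Y(B_1(m))$ for all large $m$. This gives $\beta^*=a+\beta-a^*$ in $\Gamma$. With suitable lifts to $\CC$, we obtain \eqref{eq:grids}.

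By \eqref{eq:floor} and \eqref{eq:roots}, $G(z;u)=g(z)E(z;u)$ with $g$ independent of $u$. The sections $\sy_0$ and $\sy_1$ have no common zero on $\cE$, so $g$ is regular. Counting degrees and sums of zeros gives $g\in\Sym^n\Theta_3(s)$.

(vi) \emph{The expansions.} We argue as in the proof of Okounkov's binomial formula \cite{Okounkov2}. By \eqref{eq:U} and its dual,
\[
R(\lambda,\mu)=\sum_{\kappa\subset\lambda}r_{\lambda\kappa}\,\varphi_\kappa(x(\mu))=\sum_{\kappa\subset\mu}\varphi^*_\kappa(y(\lambda))\,r^*_{\mu\kappa}
\]
for some coefficients with $r_{\lambda\lambda}r^*_{\lambda\lambda}\ne0$. On each $\Lambda_m$ these are two factorizations of $R$ into a lower and an upper triangular matrix. They differ by a diagonal matrix, and this is \eqref{eq:R}. By Proposition \ref{pr:triangular}, $e(b_0,x)S_\lambda$ is a combination of the $\psi_\nu$ with $\nu\subset\lambda$. The same argument then gives \eqref{eq:S}.
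\end{proof}

\section{Bispectrality and Identification}\label{sec:proof}

\subsection{Bispectrality}
Fix grids \eqref{eq:grids}. For a vertical strip $\kappa/\nu$, define $z^{\kappa\nu}\in\CC^n$ by
\[
z^{\kappa\nu}_i=A_i(\nu_i)\ \text{ if }\kappa_i=\nu_i,\qquad z^{\kappa\nu}_i=B_i(\nu_i)\ \text{ if }\kappa_i=\nu_i+1 .
\]
For $g\in\Sym^n\Theta_3(s)$, define $L_g(u):\cF[\beta]\to\cF[\beta+\eta]$ by
\begin{equation}\label{eq:Lg}
L_g(u)\varphi_\kappa=\sum_\nu\frac{d'_\nu}{d_\kappa}\,g(z^{\kappa\nu})\,\pi^*_{\nu\kappa}(u)\,\psi_\nu .
\end{equation}
For $n=1$ this would be a two-diagonal action, of the kind used in \cite{Meta}.

Let $R$ and $S$ be given by \eqref{eq:R} and \eqref{eq:S}, with arbitrary nonzero $\rho_\kappa$ and $\rho'_\nu$. By the dual of (R2), the map $\widehat L(u):R_\lambda\mapsto e(u,y(\lambda))e(b_0,x)S_\lambda$ is given by \eqref{eq:Lg} with $\rho'_\nu/\rho_\kappa$ in place of $g(z^{\kappa\nu})$. As no $\pi^*_{\nu\kappa}$ vanishes, $\widehat L=L_g$ if and only if
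\begin{equation}\label{eq:star}
\rho'_\nu/\rho_\kappa=g(z^{\kappa\nu})\qquad\text{for all vertical strips }\kappa/\nu .
\end{equation}
This condition is self-dual. Indeed, exchanging the grids leaves $d_\kappa$ and $d'_\nu$ unchanged and translates every $A_i(k)$ and $B_i(k)$ by $a^*-a$, so it only replaces $g$ by a translate $g^*$.

Both families solve \eqref{eq:star}, with $\rho'_\nu=\rho_\nu\,g(A(\nu))$ and
\begin{equation}\label{eq:g}
g=\prod_i h(z_i)\ \text{ for (I)},\qquad g=K(z)\prod_i[z_i-\zeta-\eta]\ \text{ for (II)}.
\end{equation}
For (I) this is immediate. For (II) one uses $K(z^{\kappa\nu})=K(A(\kappa))$, which follows from \eqref{eq:AB}.

\begin{pr}\label{pr:Lg}
For every $g\in\Sym^n\Theta_3(s)$, the map $L_g(u)$ is local on the grid. Its symbol is $c\,g(z)E(z;u)$, where $c\ne0$ does not depend on $g$ or $u$.
\end{pr}

\begin{proof}
(i) \emph{Locality.} By (R1), the functional $f\mapsto(L_g(u)f)(x(\mu))$ kills $\varphi_\kappa$ unless $\kappa\subset\mu+1^n$. It therefore equals $\sum_{\mu'\subset\mu+1^n}D_{\mu\mu'}f(x(\mu'))$, with coefficients linear in $g$. We must show that $D_{\mu\mu'}=0$ unless $\mu\subset\mu'+1^n$. It is equivalent to prove this for the dual coefficients $D^*_{\lambda\lambda'}$.

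The products $g=\prod h(z_i)$ span $\Sym^n\Theta_3(s)$, so it is enough to treat them. By continuity, we may assume that $\Omega$ has rank two and that the parameters are generic. Then \eqref{eq:S} is a constant multiple of Rains' function $R'_\lambda$ with parameters $(u_0/q,qu_1)$, and the dual of $\widehat L=L_g$ reads
\begin{equation}\label{eq:pieriR}
\mathrm{const}\cdot\frac{e(v,x)}{e(b_0,x)}\,R'_\lambda=\sum_{\lambda'\subset\lambda+1^n}D^*_{\lambda\lambda'}R_{\lambda'} .
\end{equation}
The coefficient $D^*_{\lambda\lambda'}$ is a homogeneous polynomial in $h$. It suffices to prove that it vanishes at a general point of the plane $h(B_1(N))=0$, for all large $N$. Identity \eqref{eq:pieriR} remains valid there, and (R3) applies to both $R$ and $R'$.

By (R3), the two weights satisfy $w'/w=\mathrm{const}\cdot e(\tilde b,x)/e(b_0,x)$, where $\tilde b$ is the first pole of the partners $T'_\lambda$ of the $R'_\lambda$. Hence $D^*_{\lambda\lambda'}$ is proportional to
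\[
\sum_{\mu\in\Lambda_N}w'(\mu)\,\Big(R'_\lambda\cdot\frac{e(v,x)}{e(\tilde b,x)}\,T_{\lambda'}\Big)(x(\mu)).
\]
The functions $T$ and $T'$ expand triangularly in interpolation functions. By (R2), $e(v,x)T_{\lambda'}/e(\tilde b,x)$ is thus a combination of the $T'_\kappa$ with $\kappa\subset\lambda'+1^n$. By (R3), the sum vanishes unless $\lambda\subset\lambda'+1^n$.

(ii) \emph{The symbol.} The map $L_g(u)$ is now admissible. Applying $\res^*_{\mu+1^n}$ to the dual of (R2) shows that the roots of $\pi^*_{\mu,\mu+1^n}$ are the values $\sy(A_i^*(\mu_i))=\sy(B_i(\mu_i)-\gamma)$. Next evaluate \eqref{eq:Lg} at $x(\mu)$, with $\kappa=\mu+1^n$. Only $\nu=\mu$ contributes. We find that $D_{\mu,\mu+1^n}$ equals $g(B(\mu))E(B(\mu);u)$ times a nonzero number independent of $g$ and $u$.

The points $B(\mu)$ are dense. The quotient of the symbol by $gE$ is therefore a nonzero rational function on $\cE^n$ that does not depend on $g$ or $u$. The factors $[z_i+a]$ cancel in it, by \eqref{eq:floor}, and the remaining denominators have no common zero as $g$ and $u$ vary. So the quotient is regular, hence constant.
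\end{proof}

The converse part of Theorem \ref{thm:main} follows. Condition (i) holds by (R1), and condition (ii) by \eqref{eq:star}, Proposition \ref{pr:Lg} and their duals. By \eqref{eq:symbol}, the polynomial $X^*_{\mu,\mu\pm1^n}$ is nonzero as soon as $g(\pm B(\mu))\ne0$, and dually. In case (II), the bracket $[B_i(k)-\zeta-\eta]$ is nonzero by assumption. So is $[-B_i(k)-\zeta-\eta]$, whose argument is $a^*-\beta^*$ modulo $\ZZ\eta+\ZZ\theta$. Condition (iii) therefore excludes only countably many hyperplanes.

\subsection{Identification}
It remains to find all the functions $g$ for which \eqref{eq:star} can be solved.

\begin{pr}\label{pr:three}
Suppose that $g\in\Sym^n\Theta_3(s)$ satisfies \eqref{eq:star} for some nonzero $\rho_\kappa$ and $\rho'_\nu$. Then $g$ has one of the two forms \eqref{eq:g}, or else
\begin{equation}\label{eq:third}
g=K(z)\prod_i[z_i-\zeta]\qquad\text{with }K\in\Sym^n\Theta_2(\delta).
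\end{equation}
\end{pr}

\begin{proof}
Let $\lambda$ have distinct positive parts, and let $e_1,e_2$ be the first two unit vectors. Apply \eqref{eq:star} with $\kappa\in\{\lambda,\lambda+e_1\}$ and $\nu\in\{\lambda,\lambda-e_2\}$. The four quotients $\rho'_\nu/\rho_\kappa$ form a matrix of rank one. By \eqref{eq:AB}, and with $z_3,\dots,z_n$ left implicit,
\begin{equation}\label{eq:det}
\det\begin{pmatrix}g(z_1,z_2)&g(z_1,\delta-\eta-z_2)\\ g(\delta-z_1,z_2)&g(\delta-z_1,\delta-\eta-z_2)\end{pmatrix}=0
\end{equation}
at $z=A(\lambda)$. By density, \eqref{eq:det} holds for all $z$.

Fix $z_3,\dots,z_n$, and view $g$ as a symmetric bilinear form on the three-dimensional dual of $\Theta_3(s)$. Its adjugate $\operatorname{adj}g$ is a bilinear form on $\Theta_3(s)$. For general $z_1$, the evaluations at $z_1$ and $\delta-z_1$ annihilate the line spanned by $[z-z_1][z-\delta+z_1][z-\zeta]$. As $z_1$ varies, these lines span the plane $\Pi_\zeta$ of functions that vanish at $\zeta$. The evaluations at $z_2$ and $\delta-\eta-z_2$ give the plane $\Pi_{\zeta+\eta}$ in the same way. Thus \eqref{eq:det} says that
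\[
(\operatorname{adj}g)(\Pi_\zeta,\Pi_{\zeta+\eta})=0 .
\]
Two planes cannot be orthogonal for a nondegenerate form in dimension three, so $g$ has rank at most two. If the rank is two, then $\operatorname{adj}g=\ell\otimes\ell$, where $\ell$ spans the kernel of $g$. The functional $\ell$ vanishes on one of the two planes, so it is a multiple of the evaluation at $\zeta$ or at $\zeta+\eta$.

For each $z_3,\dots,z_n$, we thus have $\operatorname{rank}g\le1$, or $g(\zeta+\eta,\cdot)=0$, or $g(\zeta,\cdot)=0$. These are analytic conditions, so one of them holds identically. In the first case $\partial_1\partial_2\log g=0$. By symmetry all mixed derivatives of $\log g$ vanish, and $g=\prod h(z_i)$. In the other two cases, symmetry shows that $g$ is divisible by $\prod[z_i-\zeta-\eta]$ or by $\prod[z_i-\zeta]$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Consider a generic trio. By Propositions \ref{pr:split} and \ref{pr:Lg}, there is a function $g$ for which $\widehat L(u)$ and $L_g(u)$ have the same symbol. By Proposition \ref{pr:symbol} they are equal, so \eqref{eq:star} holds. In particular
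\begin{equation}\label{eq:ratio}
\rho_\kappa/\rho_\nu=g(A(\nu))/g(z^{\kappa\nu})
\end{equation}
for all vertical strips, and none of these values of $g$ is zero. This determines $\rho$ up to a constant factor.

We apply Proposition \ref{pr:three}. The forms \eqref{eq:g} give (I) and (II). For the form \eqref{eq:third}, we have $K(z^{\kappa\nu})=K(A(\nu))$ by \eqref{eq:AB}, so $K$ cancels from \eqref{eq:ratio}. We get (I) again, with $h=[z-\zeta]K_1$ for a general $K_1\in\Theta_2(\delta)$.
\end{proof}

\begin{remark}
Both families have finite-dimensional versions. Suppose that $g$ in \eqref{eq:g} vanishes identically on $z_1=B_1(N)$, while the $\rho_\kappa$ with $\kappa\in\Lambda_N$ are finite and nonzero. By \eqref{eq:Lg}, $L_g(u)$ maps the span of the $\varphi_\kappa$ with $\kappa_1>N$ into the span of the $\psi_\nu$ with $\nu_1>N$. These spans consist of the functions that vanish at all $x(\mu)$, $\mu\in\Lambda_N$. The same holds dually. Relations \eqref{eq:rec} and \eqref{eq:diff} therefore close on $\Lambda_N$.
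\end{remark}

\section{Conclusion}

For symmetric rational functions of two or more variables with simple poles, bispectrality places each grid on a biquadratic curve. On generic grids it leaves Rains' functions and the family (II), and nothing else. Elliptic, basic and ordinary series are covered by the same argument. The extra family comes from the solutions of rank two of the determinant condition \eqref{eq:det}, which has no analogue in one variable.

Several cases are not classified here. Reducible curves, which include the linear and $q$-linear grids, and resonant values of $\eta,\theta,a,\beta$ are covered by Proposition \ref{pr:curve} but not by Theorem \ref{thm:main}. Coinciding poles, and hence polynomials, lie outside Definition \ref{def:trio}. Finite trios have been constructed but not classified. Multivariate versions of the ${}_4F_3$ functions of \cite{Meta}, and of rational functions of Bannai--Ito type, should be sought on the reducible curves. It would also be of interest to know whether the family (II) has rational biorthogonal partners.

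\end{document}
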